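\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Jac}{Jac}

\title[Uniformization of metric spheres]{Harmonic branched coverings and uniformization without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breiner and Mese proved that a non-constant, proper, almost conformal harmonic map into a locally CAT($\kappa$) surface is a branched covering. We prove this for every metric surface whose points have zero capacity. For metric spheres of finite area, we show that this condition is also necessary, and that the harmonic uniformizing map is unique up to M\"obius transformations exactly when the sphere is quasiconformally equivalent to $\Sp^2$. MSC 58E20, 30L10
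\end{abstract}

\maketitle

\section{Introduction}

A weakly conformal harmonic map between smooth oriented surfaces is holomorphic or antiholomorphic. Breiner and Mese \cite{BM} found a counterpart of this fact for singular targets. They showed that a non-constant, proper, almost conformal harmonic map into an oriented locally CAT($\kappa$) surface is a branched covering. They deduced that a locally CAT($\kappa$) sphere is parametrized by a harmonic homeomorphism, unique up to M\"obius transformations. Their proof uses the order function and tangent maps, both of which come from the curvature bound.

Uniformization itself is now understood far beyond curvature bounds. After the work of Bonk--Kleiner \cite{BK}, Rajala \cite{Ra} and Lytchak--Wenger \cite{LW4}, it was shown by Ntalampekos--Romney \cite{NR1,NR2}, and by Meier--Wenger \cite{MW} for locally geodesic surfaces, that finite area suffices for the existence of a monotone, weakly quasiconformal parametrization. Such parametrizations need not be injective or unique \cite{NR1}. Meier, Vikman and Wenger constructed harmonic spheres in spaces with a quadratic isoperimetric inequality \cite{MVW1}, and minimized energy among monotone maps onto metric surfaces \cite{MVW2}. These results concern specially constructed maps. To our knowledge, the theorem of \cite{BM} about \emph{all} almost conformal harmonic maps has not been extended to such targets.

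In this paper, a \emph{metric surface} is any metric space homeomorphic to a connected 2-manifold without boundary. It need not be geodesic, complete, orientable or of locally finite area. A \emph{harmonic map} is a continuous local minimizer of the Korevaar--Schoen energy. It is \emph{almost conformal} if its Hopf differential vanishes (cf.~Definition~\ref{def}). A point has \emph{zero capacity} if the non-constant curves through it form a family of zero 2-modulus with respect to $\HH^2$. A map is \emph{light} if its fibers are totally disconnected, and a \emph{branched covering} is a proper map that is locally topologically equivalent to $z\mapsto z^k$.

\begin{theorem}\label{Main1}
Let $u:\Sigma\to X$ be a non-constant almost conformal harmonic map from a connected Riemann surface to a metric surface.
\begin{enumerate}
\item[(a)] If $u$ is light, then it is locally topologically equivalent to $z\mapsto z^k$.
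\item[(b)] If $u$ is proper, then over the complement of a closed discrete subset of $X$ it is a monotone map onto a (possibly disconnected) surface, followed by a branched covering. The fiber over each point of zero capacity is totally disconnected.
\item[(c)] If $u$ is proper and every point of $X$ has zero capacity, then $u$ is a branched covering.
\end{enumerate}
\end{theorem}

A point $y$ has zero capacity whenever $\liminf_{r\to0}r^{-2}\HH^2(B(y,r))<\infty$. Thus (c) covers locally CAT($\kappa$) surfaces (cf.~\cite{LN}), surfaces with curvature bounded below, Finsler surfaces and Ahlfors 2-regular surfaces. It also covers the reciprocal surfaces of \cite{Ra}. One would like to have (c) with no hypothesis on $X$, but that statement is false.

\medskip
\noindent{\it Example.} Let $X$ be the closed unit disk with its boundary collapsed to a point. Extend the quotient map to $\Sp^2$ by a constant. The resulting map is harmonic by Proposition~\ref{harm}, and it is constant on a disk.
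\medskip

In fact, for spheres of finite area our hypothesis is exactly the right one.

\begin{theorem}\label{Main2}
Let $X$ be a metric space homeomorphic to $\Sp^2$ with $\HH^2(X)<\infty$. Every harmonic map $\Sp^2\to X$ is almost conformal, and a monotone one exists. All non-constant harmonic maps $\Sp^2\to X$ are branched coverings if and only if every point of $X$ has zero capacity.
\end{theorem}

We also find the exact range of the uniqueness theorem of \cite{BM}. Here M\"obius transformations may reverse orientation. A homeomorphism is \emph{quasiconformal} if it preserves the moduli of all curve families up to a fixed factor.

\begin{theorem}\label{Main3}
For $X$ as in Theorem~\ref{Main2}, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a quasiconformal homeomorphism $\Sp^2\to X$.
\item[(ii)] There is a harmonic homeomorphism $h:\Sp^2\to X$ such that every almost conformal harmonic map from a closed Riemann surface to $X$ equals $h\circ\varphi$ with $\varphi$ holomorphic or antiholomorphic.
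\item[(iii)] The monotone harmonic map $\Sp^2\to X$ is unique up to a M\"obius transformation.
\end{enumerate}
\end{theorem}

By \cite{Ra,NR2}, (i) is equivalent to Rajala's reciprocity condition. Uniqueness of canonical \emph{homeomorphisms} under (i) goes back to \cite{LW4,Ik}. The new assertions are the classification in (ii) and the converse implications.

We note three limits of scope. First, continuity is part of our definition of a harmonic map; it is automatic for the targets in \cite{BM,MVW1}. Second, \cite{BM} also treats non-conformal maps with non-degenerate tangent maps. We have no tangent maps, and we treat only almost conformal maps. Third, the choice of energy matters: the fold $x+iy\mapsto x+i|y|$ locally minimizes the Reshetnyak energy $\int\|Du\|^2$, because its real part is harmonic.

\medskip
\noindent{\sc Main ideas and outline of the paper.}

\smallskip
{\sc Part I: Local analysis and branched coverings} (Sections 2--4). We exclude folds by comparing two quantities. Cutting out a fold in a disk of radius $r$ changes the conformal structure, and repairing this costs $O(r^4)$ in energy (Proposition~\ref{almostmin}). On the other hand, suppose that $u$ doubles back along a set of level curves of positive measure. Then some disk of radius $r$ contains turning points for a proportion $r^2$ of these levels, and surgery there saves much more than $r^4$ in area (Theorem~\ref{nofold}). This part works for every metric target. In Section 4, plane topology converts it into openness.

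\smallskip
{\sc Part II: Existence, sharpness and uniqueness} (Section 5). We show that a weakly quasiconformal parametrization becomes harmonic after a quasiconformal change of variables. We then insert thin ribbons into $X$ along a given curve family, apply \cite{NR2}, and pass to a limit. This gives a harmonic parametrization that retains a definite part of the modulus of the family.

\smallskip
Several tools are borrowed. The area induced by an energy is from \cite{LW2}. The change of conformal structure follows Morrey's $\varepsilon$-conformality lemma (cf.~\cite{FW}). Competitors in shrinking neighborhoods of the target appear in \cite{MW}, and the use of Moore's triod theorem for level sets is as in \cite{ABC}.

\section{Preliminaries}

\subsection{Sobolev maps and energy}
We regard $X$ as a subset of $\ell^\infty$. We write $\D_r(z)$ for disks in $\C$, with $\D_r=\D_r(0)$ and $\D=\D_1$. For a seminorm $s$ on $\C$, put
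\[
I(s)=\frac1\pi\int_0^{2\pi}s(e^{i\theta})^2\,d\theta,\qquad
\phi(s)=\frac2\pi\int_0^{2\pi}s(e^{i\theta})^2e^{-2i\theta}\,d\theta,
\]
and $J(s)=\inf\{I(s\circ L):L\in SL_2(\R)\}$. Then $J$ is monotone in $s$ and $J(s\circ L)=|\det L|J(s)$. Let $\Jac(s)$ be the $\HH^2$-measure of the unit square with respect to $s$.

We use the following facts about $v\in W^{1,2}(\Omega,\ell^\infty)$, $\Omega\subset\C$ (cf.~\cite{KS,Ki,HKST} and \cite[Sections 3--4]{LW1}).
\begin{itemize}
\item The approximate metric differential $s^v_z$ exists for a.e.~$z$, and $s^v=s^w$ a.e.~on $\{v=w\}$. A representative of $v$ is absolutely continuous on almost every curve, with minimal weak upper gradient $g_v=\max_{|\omega|=1}s^v(\omega)$. The chain rule holds for precomposition with quasiconformal maps.
\item The Korevaar--Schoen energy is $E(v)=\int|\nabla v|^2$, where $|\nabla v|^2=I(s^v)$. It is lower semicontinuous under $L^2$ convergence.
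\item There is a set $P_v$ of full measure which is a countable union of compact sets, on each of which either $v$ is bi-Lipschitz, or $v$ is Lipschitz and $s^v$ is degenerate. For Borel $A\subset P_v$ we have the area formula $\int_A\Jac(s^v)=\int\#(A\cap v^{-1}(y))\,d\HH^2(y)$.
\end{itemize}
We set $\Aa(v;A)=\int_AJ(s^v)$, omitting $A$ when it is the whole domain. We also use the coarea formula $\int\psi|\nabla F|=\int\!\int_{\{F=t\}}\psi\,d\HH^1dt$ for continuous real $F\in W^{1,2}$ and Borel $\psi\geq0$ \cite{MSZ}.

\subsection{Almost conformal harmonic maps}

\begin{definition}\label{def}
A continuous map $u\in W^{1,2}_{loc}(\Sigma,X)$ is \emph{harmonic} if each point is the center of a holomorphic disk $\D$ with the following property: $u(\overline\D)$ lies in a closed ball of $X$, and $u|_\D$ has least energy among all Sobolev maps into that ball with the same trace. A Sobolev map $u$ is \emph{almost conformal} if its Hopf differential $\phi(s^u)\,dz^2$ vanishes a.e.
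\end{definition}

For CAT($\kappa$) targets these are the notions used in \cite{BM}. In Part I we need only the following consequence, which passes to smaller disks. With $K=u(\overline\D)$,
\begin{equation}\label{min}
E(u)\le E(w)\quad\text{if $w\in W^{1,2}(\D,K)$ and $w=u$ off a compact subset of $\D$.}
\end{equation}

For $|\mu|<1$, let $L_\mu(\omega)=(\omega-\mu\bar\omega)/\sqrt{1-|\mu|^2}$. If $G$ is quasiconformal with Beltrami coefficient $\mu$, then the chain rule gives
\begin{equation}\label{change}
E(v\circ G^{-1})=\int I(s^v_z\circ L_{\mu(z)})\,dxdy .
\end{equation}
The proof of the next lemma is deferred to Appendix~\ref{app}.

\begin{lemma}\label{linear}
Let $s$ be a seminorm with maximum $a$ and minimum $b$ on the unit circle.
\begin{enumerate}
\item[(a)] $a^2\le I(s)\le2a^2$, $J(s)\le4ab$ and $\Jac(s)\le J(s)\le4\Jac(s)$.
\item[(b)] $|I(s\circ L_\mu)-I(s)+2\operatorname{Re}(\mu\phi(s))|\le C|\mu|^2I(s)$ for $|\mu|\le\frac12$, with $C$ absolute.
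\item[(c)] $\phi(s)=0$ if and only if $I(s)=J(s)$. In this case $a\le4b$.
\item[(d)] If $b>0$, there is a unique $\mu$ with $\phi(s\circ L_\mu)=0$. It depends continuously on $s$, and $\|L_\mu\|\le\sqrt2\,a/b$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{hopf}
A harmonic map from $\Sp^2$ to a metric space is almost conformal.
\end{lemma}

\begin{proof}
We use the classical domain variation $G=z+t\zeta$ with $\zeta\in C_c^\infty(\D,\C)$. By \eqref{min}, \eqref{change} and Lemma~\ref{linear}(b), $\operatorname{Re}\int\phi(s^u)\zeta_{\bar z}=0$. By Weyl's lemma the Hopf differential is holomorphic, so on $\Sp^2$ it vanishes.
\end{proof}

Let $Y_u$ be the set of points $y$ such that $u^{-1}(y)$ contains a non-degenerate continuum.

\begin{lemma}\label{fibers}
If $u\in W^{1,2}_{loc}(\Sigma,X)$ is continuous, then $\HH^2(Y_u)=0$. If $u$ is also almost conformal, then $\HH^1(Y_u)=0$.
\end{lemma}

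\begin{proof}
The set $Y_u$ is covered by countably many compact sets $Y=\bigcap_\sigma u(\sigma)$, where $\sigma$ runs over all vertical, or all horizontal, cross-sections of a closed coordinate rectangle. Almost every $u(\sigma)$ has finite length, so $\HH^2(Y)=0$. By the area formula, $s^u$ is degenerate a.e.~on $u^{-1}(Y)$. If $u$ is almost conformal, then $g_u=0$ a.e.~there by Lemma~\ref{linear}(c). Hence $\HH^1(Y)\le\int_{\sigma\cap u^{-1}(Y)}g_u=0$ for a.e.~$\sigma$.
\end{proof}

\subsection{Modulus}
For a curve family $\Gamma$, $\Mod\Gamma$ is the infimum of $\int\rho^2d\HH^2$ over Borel $\rho\ge0$ with $\int_\gamma\rho\ge1$ for every rectifiable $\gamma\in\Gamma$. We write $\Mod(A,A')$ for the modulus of the curves joining $A$ to $A'$. Suppose a continuous Sobolev map $h$ satisfies
\begin{equation}\label{push}
\int_{h^{-1}(A)}|\nabla h|^2\le\Lambda\,\HH^2(A)\quad\text{for all Borel }A\subset X .
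\end{equation}
Then the test function $(\rho\circ h)g_h$ shows that
\begin{equation}\label{KO}
\Mod\Gamma\le\Lambda\Mod h(\Gamma)\quad\text{for all }\Gamma .
\end{equation}
Conversely, if $h:\Sp^2\to X$ is continuous and $\HH^2(X)<\infty$, then \eqref{KO} implies $h\in W^{1,2}$ and \eqref{push} with constant $2\Lambda$ (\cite{Wi}, \cite[Section 7]{NR1}).

\subsection{Plane topology}\label{top}
A continuum of finite length is locally connected. A non-degenerate locally connected continuum containing no triod is an arc or a Jordan curve. By Moore's theorem \cite{Mo}, every family of disjoint triods in the plane is countable. By Sto\"ilow's theorem (cf.~\cite{LP}), a light open map between surfaces is locally topologically equivalent to $z\mapsto z^k$.

For a bounded domain $V\subset\R^2$, its \emph{filling} $\widehat V$ is the complement of the unbounded component of $\R^2\setminus V$. It is a bounded simply connected domain with $\partial\widehat V\subset\partial V$. If $\overline{V_1}\subset V_2$, then $\widehat{V_2}$ contains the closure of $\widehat{V_1}$.

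A \emph{monotone} map is a continuous surjection whose fibers are continua. For maps between 2-spheres, the monotone maps are exactly the uniform limits of homeomorphisms, and their preimages of connected sets are connected \cite{Wh,Yo}.

\section{Level curves}

In this section $u:\overline\D\to\ell^\infty$ is a continuous almost conformal map of finite energy satisfying \eqref{min}, where $K=u(\overline\D)$. By Lemma~\ref{linear}(c), its energy measure is $\nu=\Aa(u;\cdot)$.

\subsection{Area is minimized to fourth order}

\begin{proposition}\label{almostmin}
There are absolute constants $r_0,C_0>0$ with the following property. Let $|z_0|\le\frac14$ and $r\le r_0$. If $v_n\in W^{1,2}(\D,\ell^\infty)$ agree with $u$ outside $\D_r(z_0)$ and $\sup\dist(v_n,K)\to0$, then
\[
\liminf_{n\to\infty}\Aa(v_n)\ge\Aa(u)-C_0r^4E(u).
\]
\end{proposition}

\begin{proof}
We may assume that $\Aa(v_n)$ converges to a finite limit. Put $B=\D_r(z_0)$. Fix a dense sequence in $\D$ beginning with $0$, and minimize $I(s^{v_n}_z\circ L_\mu)$ over its first $k$ terms. For large $k$, dominated convergence yields a measurable $\mu_n$ on $B$ with $\|\mu_n\|_\infty<1$ and
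\[
\int_BI(s^{v_n}\circ L_{\mu_n})\le\Aa(v_n;B)+1/n .
\]
Extend $\mu_n$ by zero, and let $f_n$ be the principal solution of the Beltrami equation. Outside $B$ we have $f_n(z)=z+\sum_{k\ge1}b_k(z-z_0)^{-k}$, and $|b_k|\le r^{k+1}$ by the area theorem. So $|f_n-z|+|f_n'-1|\le Cr^2$ for $|z-z_0|\ge\frac18$.

Let $\chi$ be a standard cutoff supported in $\D_{1/2}(z_0)$ and equal to $1$ on $\D_{1/4}(z_0)$. Put $G_n=z+\chi(f_n-z)$. If $r_0$ is small, $G_n$ is a proper local homeomorphism of $\C$, and hence a quasiconformal homeomorphism. It is the identity outside $\D_{3/4}$. Its Beltrami coefficient is $\mu_n$ on $B$ and $O(r^2)$ elsewhere. Since $\phi(s^u)=0$, \eqref{change} and Lemma~\ref{linear}(b) show that $w_n=v_n\circ G_n^{-1}$ satisfies
\[
E(w_n)\le\Aa(v_n)+1/n+C_0r^4E(u).
\]
By Rellich's theorem, along a subsequence all coordinates of $w_n$ converge a.e. Since $K$ is compact and $\dist(w_n,K)\to0$, the maps converge a.e.~in norm, and so in $L^2$, to a map $w$ into $K$. Now apply \eqref{min} and lower semicontinuity.
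\end{proof}

\subsection{Contracting a folded arc}
Fix a continuous function $F:\overline\D\to\R$ in $W^{1,2}$ with $|\nabla F|\le g_u$. Put $C_t=F^{-1}(t)$. Let $\LL$ be the set of $t$ such that $C_t$ is a Jordan curve in $\D_{1/4}$, $u$ is constant on no subarc of $C_t$, and $u(C_t)$ is an arc or a Jordan curve.

Let $R(t,t')$ be the set where $F$ lies strictly between $t$ and $t'$. We call $t$ \emph{regular} if the following hold.
\begin{itemize}
\item $\nu(\{|F-t|<\eta\})=O(\eta)$ as $\eta\to0$.
\item As $t'\to t$, the measures $|t'-t|^{-1}\nu|_{R(t,t')}$ converge weakly to a finite measure $\nu_t$, and $\nu_t\ge|\nabla F|\,\HH^1|_{C_t}$.
\item $\int_{C_t}|\nabla F|^{-1}d\HH^1<\infty$.
\end{itemize}
Almost every $t$ is regular. To see this, differentiate the measures $F_*(\psi\nu)$ for $\psi=1$ and for a countable dense set of non-negative $\psi\in C(\overline\D)$, and use the coarea formula with $|\nabla F|^2\le|\nabla u|^2$.

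A subarc $\alpha\subset C_t$ is \emph{folded at $p$} if $u(\alpha)$ is an arc and both endpoints of $\alpha$ are mapped to $p$. We write $\alpha^\circ$ for $\alpha$ without its endpoints.

\begin{lemma}\label{contract}
Let $t\in\LL$ be regular, let $\alpha\subset C_t$ be folded at $p$, let $O\supset\alpha^\circ$ be open, and let $\epsilon>0$. For all small $\eta>0$ there is a continuous $u'\in W^{1,2}(\D,\ell^\infty)$ such that:
\begin{enumerate}
\item[(i)] $u'=u$ outside $Z=\{|F-t|<2\eta,\ \dist(\cdot,\alpha)<\epsilon\}$, and $u'=p$ on $\alpha$;
\item[(ii)] $\dist(u',K)\le\epsilon$ everywhere, and $|u'-u|\le\epsilon$ outside $O$;
\item[(iii)] $\Aa(u';Z)\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ with $\nu(\{|F-t|<2\eta\})\le N\eta$ for small $\eta$. Choose $\sigma\in(0,\epsilon)$ with $12N\sigma<\epsilon$. Divide $u(\alpha)$ into subarcs of diameter less than $\sigma/3$ by consecutive points $x_0,\dots,x_m$, one of which is $p$. Let $\iota:[a_0,a_m]\to\ell^\infty$ be the polygon through these points, parametrized by arclength so that $\iota(a_i)=x_i$ and $\iota(0)=p$. With $l_i=a_i-a_{i-1}$, define near the $i$th subarc
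\[
\xi(x)=a_{i-1}+\min\{l_i,(3|x-x_{i-1}|-l_i)^+\}.
\]
This equals $a_{i-1}$ near $x_{i-1}$ and $a_i$ near $x_i$. So the definitions agree on overlaps and give a locally 3-Lipschitz function $\xi$ on a small neighborhood of $u(\alpha)$. It vanishes near $p$, and $|\iota(\xi(x))-x|\le\sigma$.

Let $H$ be an open neighborhood of the endpoints of $\alpha$ on which $\xi\circ u=0$. Take a neighborhood $V$ of $\alpha$, within distance $\epsilon$ of $\alpha$, such that $\xi\circ u$ is defined near $\overline V$ and $C_t\cap\overline V\subset\alpha\cup H$. Let $\zeta$ be a Lipschitz cutoff supported in $V$ and equal to $1$ near $\alpha$. By compactness, for small $\eta$,
\begin{equation}\label{collar}
\overline V\cap\{|F-t|\le2\eta\}\subset H\cup(O\cap\{\zeta=1\}).
\end{equation}
Put $\tau=\min\{1,|F-t|/\eta\}$ and $\psi=\zeta\min\{1,(2-|F-t|/\eta)^+\}$, and define
\[
u'=(1-\psi)u+\psi\,\iota(\tau\cdot\xi\circ u).
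\]
Then (i) holds.

On $Z_0=O\cap\{\zeta=1,\ |F-t|<\eta\}$, the map $u'$ is $\iota$ composed with a real function. There it has zero area and stays within $\sigma$ of $K$. On the rest of $Z\cap V$ we have $\tau\cdot\xi\circ u=\xi\circ u$ by \eqref{collar}. Hence on $Z\setminus Z_0$,
\[
|u'-u|\le\sigma,\qquad s^{u'}(\omega)\le3g_u|\omega|+\sigma|d\psi(\omega)| .
\]
This proves (ii). Since $d\psi$ vanishes in some direction, Lemma~\ref{linear}(a) gives
\[
\Aa(u';Z)\le12\int_Zg_u\big(3g_u+\sigma|\nabla\zeta|+\sigma g_u/\eta\big)\le12N\sigma+o(1)\quad\text{as }\eta\to0.
\]
This proves (iii).
\end{proof}

\subsection{Almost no level curve is folded}

\begin{theorem}\label{nofold}
For almost every $t\in\LL$, the map $u|_{C_t}$ is locally injective.
\end{theorem}

\begin{proof}
Let $T$ be the set of regular $t\in\LL$ for which this fails. Suppose that $T$ has outer measure $m>0$, and fix a large number $M$.

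\smallskip
{\sc Step 1.} {\it Find short folded arcs.}
Let $t\in T$, and let $c:\R\to C_t$ be a covering map. Identify $u(C_t)$ with an interval or with $\R/\Z$, and lift $u\circ c$ to $f:\R\to\R$. Since $f$ is not injective, it has a local extremum, say a maximum at $\theta_0$. Put $z_t=c(\theta_0)$.

For small $r$, let $\theta_-<\theta_0<\theta_+$ be the first exit times of $c$ from $\D_{2r}(z_t)$ in the two directions. They tend to $\theta_0$ as $r\to0$. By symmetry, assume $\min_{[\theta_-,\theta_0]}f\ge\min_{[\theta_0,\theta_+]}f$. Then each $\theta\in[\theta_-,\theta_0]$ has a partner $\theta'\in[\theta_0,\theta_+]$ with $f(\theta')=f(\theta)$. The map $u\circ c$ takes uncountably many values on every interval. So we can choose $\theta$ such that $|c(\theta)-z_t|>r$ and $p_t=u(c(\theta))$ satisfies
\begin{equation}\label{noatom}
\nu_t(u^{-1}(p_t))=0 .
\end{equation}
The arc $\alpha_t=c([\theta,\theta'])\subset\overline\D_{2r}(z_t)$ is folded at $p_t$ and has length at least $r$. By the Cauchy--Schwarz inequality,
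\[
\nu_t(\alpha_t^\circ)\ge\int_{\alpha_t}|\nabla F|\,d\HH^1\ge r^2\Big(\int_{C_t\cap\overline\D_{2r}(z_t)}|\nabla F|^{-1}d\HH^1\Big)^{-1}.
\]
The last integral tends to zero with $r$. Thus there is $r(t)>0$ such that
\begin{equation}\label{heavy}
\nu_t(\alpha_t^\circ)\ge Mr^2\quad\text{whenever }r<r(t).
\end{equation}

\smallskip
{\sc Step 2.} {\it Localize.}
Outer measure is continuous along increasing unions. So we can fix $r\le\min\{r_0/4,1/2\}$ such that $\{t\in T:r<r(t)\}$ has outer measure at least $m/2$. Cover $\D_{1/4}$ by at most $r^{-2}$ disks of radius $r$ centered in it. We obtain $z_0\in\D_{1/4}$ and a set $T'$ of outer measure at least $mr^2/2$ such that \eqref{heavy} holds and $\alpha_t\subset\overline\D_{3r}(z_0)$ for all $t\in T'$.

Let $\beta_t=C_t\setminus\alpha_t^\circ$. Choose homeomorphisms $c_t:\Sp^1\to C_t$ taking the upper half circle to $\alpha_t$. The set $\{(t,c_t):t\in T'\}\subset\R\times C(\Sp^1,\C)$ is separable, so it has only countably many isolated points. Hence for all but countably many $t\in T'$ there are $t_n\in T'\setminus\{t\}$ with $t_n\to t$ and $c_{t_n}\to c_t$ uniformly.

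\smallskip
{\sc Step 3.} {\it Choose strips between folded arcs.}
Fix $\epsilon\in(0,r)$. For $t$ and $t_n$ as above, put
\[
O_n=\{z:\dist(z,\alpha_t\cup\alpha_{t_n})<\dist(z,\beta_t\cup\beta_{t_n})\},\qquad U_n=O_n\cap R(t,t_n).
\]
Then $O_n\supset\alpha_t^\circ\cup\alpha_{t_n}^\circ$, and
\begin{equation}\label{bdry}
\partial U_n\subset\alpha_t\cup\alpha_{t_n}\cup S_n,\qquad\text{where }S_n=\partial O_n\cap\overline{R(t,t_n)}.
\end{equation}
As $n\to\infty$, the sets $\overline{R(t,t_n)}$ accumulate only on $C_t$. Therefore $\overline{U_n}$ accumulates only on $\alpha_t$, and $S_n$ only at the endpoints of $\alpha_t$. Moreover, each compact subset of $\alpha_t^\circ$ has a neighborhood contained in $O_n$ for all large $n$. By weak convergence and \eqref{heavy}, $\liminf\nu(U_n)/|t_n-t|\ge Mr^2$.

By \eqref{noatom}, there is $\rho=\rho(t)\in(0,\epsilon/2)$ with $\nu_t(\{|u-p_t|\le2\rho\})<Mr^2/36$. For all large $n$ we then have $\overline{U_n}\subset\D_{4r}(z_0)$ and
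\begin{gather}
|p_{t_n}-p_t|<\rho/2,\qquad|u-p_t|<\rho/2\ \text{ on }S_n,\label{ends}\\
\nu(U_n)-9\nu(U_n\cap\{|u-p_t|\le2\rho\})\ge\tfrac12Mr^2|t_n-t|.\label{gain}
\end{gather}
The closed intervals with such endpoints $t,t_n$ form a Vitali cover of $T'$, up to a countable set. Select finitely many disjoint ones of total length at least $mr^2/4$.

\smallskip
{\sc Step 4.} {\it Remove the strips.}
For each selected interval, apply Lemma~\ref{contract} to $\alpha_t$ and to $\alpha_{t_n}$, with $O=O_n$. Take the tolerance smaller than every $\rho/2$ that occurs. Take $\eta$ so small that the sets $Z$ are disjoint from each other and from the sets $\overline{R(t,t_n)}$ of the other intervals. This produces one map $u'$. Decreasing the tolerance, we may assume that its total area on the sets $Z$ is at most $\epsilon/9$.

For each selected interval, define
\[
\Phi(x)=p_t+\min\{1,(2-|x-p_t|/\rho)^+\}(x-p_t).
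\]
This map is 3-Lipschitz and takes values in $B(p_t,2\rho)$. It is the identity on $B(p_t,\rho)$ and constant outside $B(p_t,2\rho)$. By \eqref{bdry}, \eqref{ends} and Lemma~\ref{contract}, $|u'-p_t|<\rho$ on $\partial U_n$. So $\Phi\circ u'=u'$ near $\partial U_n$.

Replace $u'$ by $\Phi\circ u'$ on each selected $U_n$. The result is a continuous Sobolev map $v$, equal to $u$ outside $\D_{4r}(z_0)$, with $\dist(v,K)\le\epsilon$. Composition with $\Phi$ multiplies area by at most $9$, so \eqref{gain} yields
\[
\Aa(v)\le\Aa(u)-\tfrac18Mmr^4+\epsilon .
\]
Let $\epsilon\to0$. Proposition~\ref{almostmin} gives $Mm/8\le4^4C_0E(u)$, which is false for large $M$.
\end{proof}

\section{Harmonic maps into metric surfaces}

In this section $u:\Sigma\to X$ is as in Theorem~\ref{Main1}.

\subsection{Openness}

\begin{lemma}\label{open}
If $y_0=u(z_0)\notin Y_u$, then $u$ maps every neighborhood of $z_0$ onto a neighborhood of $y_0$.
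\end{lemma}

\begin{proof}
Take an arbitrarily small holomorphic disk $\D$ centered at $z_0=0$ such that \eqref{min} holds and $u(\overline\D)$ lies in a chart of $X$, which we identify with $\R^2$. For small $t$, let $W_t$ be the filling of the component of $B(y_0,t)$ containing $y_0$. These sets shrink to $y_0$. Since $u^{-1}(y_0)\cap\overline\D$ is totally disconnected, the component of $\D\cap u^{-1}(W_t)$ containing $0$ shrinks to $0$. Let $\Omega_t$ be its filling. For some $t_0>0$ and all $0<t<t'<t_0$,
\[
\overline{W_t}\subset W_{t'},\qquad\overline{\Omega_t}\subset\Omega_{t'}\subset\D_{1/4},\qquad u(\partial\Omega_t)\subset\partial W_t\subset\{d(\cdot,y_0)=t\}.
\]

The function $F(z)=\inf(\{t:z\in\Omega_t\}\cup\{t_0\})$ is continuous and equals $t$ on $\partial\Omega_t$. A curve $\gamma$ from $z$ to $z'$ meets $\partial\Omega_t$ for every $t$ strictly between $F(z)$ and $F(z')$. Hence $|F(z)-F(z')|\le\diam u(\gamma)$. It follows that $F\in W^{1,2}$ and $|\nabla F|\le g_u$.

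For a.e.~$t\in(0,t_0)$, the set $C_t$ has finite length, and neither $C_t$ nor $\partial W_t$ contains a triod. For such $t$, the continuum $\partial\Omega_t$ separates the plane, so it is a Jordan curve (cf.~Subsection~\ref{top}). Also, $C_t$ is the nested intersection of the closed annuli $\overline{\Omega_{t''}}\setminus\Omega_{t'}$ over such levels $t'<t<t''$. So $C_t$ is a triod-free continuum of finite length, and hence $C_t=\partial\Omega_t$. By Lemma~\ref{fibers}, $\partial W_t$ misses $Y_u$ for a.e.~$t$. Then $u$ is constant on no subarc of $C_t$, and the locally connected continuum $u(C_t)$ is an arc or a Jordan curve.

Thus a.e.~$t\in(0,t_0)$ belongs to $\LL$. By Theorem~\ref{nofold}, for a.e.~$t$ the map $u|_{C_t}$ is locally injective, so it maps onto a Jordan curve with non-zero degree. Therefore $u(\Omega_t)$ contains the domain $H_t$ enclosed by $u(C_t)$. We have $H_t\subset W_{t'}$ for all $t'>t$. If $y_0\notin H_t$, then $H_t$ misses the connected set $W_t$. So the domains $H_t$ not containing $y_0$ are pairwise disjoint, and there are only countably many. Hence $y_0\in H_t\subset u(\D)$ for some $t$.
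\end{proof}

\begin{proposition}\label{quasiopen}
If $G\subset\Sigma$ is open and relatively compact, then $u(G)\setminus u(\partial G)$ is open.
\end{proposition}

\begin{proof}
Put $A=u(\overline G)$. Let $y\in u(G)\setminus u(\partial G)$, and let $W\ni y$ be an open topological disk missing $u(\partial G)$. By Lemma~\ref{open}, $W\cap\partial A\subset Y_u$, and $Y_u$ is totally disconnected by Lemma~\ref{fibers}. A closed totally disconnected subset of a disk has connected dense complement. So either $W\subset A$, as required, or $W\cap A\subset Y_u$. In the second case $u$ is locally constant on $G\cap u^{-1}(W)$. Then $G\cap u^{-1}(y)$ is non-empty, open and compact, and $u$ is constant, a contradiction.
\end{proof}

\subsection{Proper maps}
A continuum in a surface is \emph{cellular} if it has arbitrarily small neighborhoods that are closed disks.

\begin{lemma}\label{cellular}
If $u$ is proper, the set $Y_0$ of points whose fiber has a non-cellular component is closed and discrete.
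\end{lemma}

\begin{proof}
We use $\Z/2$ coefficients. First, a continuum $Z\subsetneq\Sigma$ with $\check H^1(Z)=0$ is cellular. Indeed, it has connected compact surface neighborhoods $N'\subset N$ with $H^1(N)\to H^1(N')$ zero. Intersection numbers of loops in $N'$ then vanish, so $N'$ embeds in $\Sp^2$. By Alexander duality $Z$ does not separate $\Sp^2$, so it is cellular.

Given $y\in X$, choose a compact subsurface $U$ that contains $u^{-1}(y)$ in its interior and is mapped into a chart $\R^2$. By properness, all nearby fibers lie in the interior of $U$. Let $Z$ be a union of $k$ non-cellular fiber components in the interior of $U$. It suffices to bound $k$.

Suppose that a component $G$ of $U\setminus Z$ misses $\partial U$. Then $\partial G\subset Z$, so $u(\partial G)$ is finite. By Proposition~\ref{quasiopen}, $u(G)\setminus u(\partial G)$ is open, closed and bounded in $\R^2\setminus u(\partial G)$, and hence empty. So $\overline G$ meets $Z$ and $u$ is constant on $\overline G$. This forces $G\subset Z$, which is absurd.

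Thus $\dim H_0(U\setminus Z)\le\dim H_0(\partial U)$. Duality and the exact sequence of the pair give
\[
k\le\dim\check H^1(Z)=\dim H_1(U,U\setminus Z)\le\dim H_1(U)+\dim H_0(\partial U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
If $u$ is light, it is open by Lemma~\ref{open}. So (a) follows from Sto\"ilow's theorem.

Let $u$ be proper. On $\Sigma\setminus u^{-1}(Y_0)$, the fiber components form an upper semicontinuous decomposition into cellular sets. By Moore's decomposition theorem \cite[Section 25]{Da}, the quotient is a surface. Write $u=b\circ q$ there, where $q$ is the quotient map. Then $b$ is proper and light. A component of $u^{-1}(y)$ has arbitrarily small relatively compact neighborhoods whose boundaries miss $u^{-1}(y)$. So $b$ is open by Proposition~\ref{quasiopen}. By Sto\"ilow's theorem, $b$ is a branched covering of the connected surface $X\setminus Y_0$, with a finite number $k$ of sheets.

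Since $Y_0\subset Y_u$, each point outside $Y_u$ has at most $k$ preimages. By Lemmas~\ref{linear} and \ref{fibers} and the area formula, $u$ satisfies \eqref{push} with $\Lambda=4k$. Hence
\begin{equation}\label{KOu}
\Mod\Gamma\le4k\Mod u(\Gamma)\quad\text{for all }\Gamma.
\end{equation}
Suppose that $u^{-1}(y)$ contains a non-degenerate continuum. The curves joining it to a disk in $\Sigma\setminus u^{-1}(y)$ have positive modulus. Their images are non-constant curves through $y$, so $y$ has positive capacity. This proves (b), and (c) follows from (a) and (b).
\end{proof}

\section{Proofs of Theorems~\ref{Main2} and \ref{Main3}}

From now on $X$ is homeomorphic to $\Sp^2$ and $\HH^2(X)<\infty$. A \emph{$\Lambda$-parametrization} is a monotone map $h\in W^{1,2}(\Sp^2,X)$ satisfying \eqref{push}. Ntalampekos and Romney \cite[Theorem 1.2]{NR2} proved that there is a monotone map $\Sp^2\to X$ satisfying \eqref{KO} with constant $4/\pi$. So every such $X$ has a $3$-parametrization.

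We will also use that any two disjoint continua in $X$ are separated by a rectifiable Jordan curve. Indeed, by Eilenberg's inequality and Moore's theorem, they are separated by a level set of a distance function that has finite length and contains no triod. Some component of this level set separates them, and it is a Jordan curve.

\subsection{Area versus energy}

\begin{proposition}\label{harm}
If $h$ is a $\Lambda$-parametrization, there is a quasiconformal map $G$ of $\Sp^2$, with dilatation bounded in terms of $\Lambda$, such that $h\circ G^{-1}$ is an almost conformal $\Lambda$-parametrization. Every almost conformal $\Lambda$-parametrization is harmonic.
\end{proposition}

\begin{proof}
For compact $A\subset P_h$ we have $\int_A|\nabla h|^2\le\Lambda\HH^2(h(A))\le\Lambda\int_A\Jac(s^h)$. By Lemma~\ref{linear}(a), at a.e.~point $s^h$ is either zero or a norm with $a\le4\Lambda b$. Let $\mu$ be given by Lemma~\ref{linear}(d), with $\mu=0$ where $s^h=0$. Let $G$ solve the Beltrami equation for $\mu$. The first assertion follows from \eqref{change} and $J\le I$.

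Now let $h$ be almost conformal. Choose a holomorphic coordinate around a given point such that $h(\D_3)$ lies in a compact ball $\overline B$ inside a chart $\R^2$ of $X$. Let $w\in W^{1,2}(\D,\overline B)$ have the same trace as $h$, and extend it by $h$ to $\D_3$. The map $w$ may be discontinuous. We show that it nevertheless covers enough of $h(\D)$.

Let $S_k$ be the set of $y\in\overline B$ such that $\dist(y,\gamma)\le2\diam\gamma$ for every loop $\gamma$ in $\overline B\setminus\{y\}$ that has diameter less than $1/k$ and non-zero winding number about $y$. This set is closed.

\smallskip
{\sc Claim 1.} {\it For a.e.~$z\in\D$ with $s^h_z\ne0$, the point $y=h(z)$ lies in some $S_k$.}

The map $h$ is absolutely continuous on a.e.~horizontal line. So at a.e.~$z$, for real $a,b$,
\[
d(h(z+a),h(z+b))=s^h_z(1)|a-b|+o(|a|+|b|).
\]
Here $s^h_z(1)>0$. Hence there is $a_0>0$ such that $h(z\pm a_0)\ne y$ and $d(y,h(z+b))\le2d(h(z+a),h(z+b))$ for $-a_0\le a\le0\le b\le a_0$. A sufficiently small loop winding around $y$ cannot wind around $h(z\pm a_0)$. It therefore meets both $h([z-a_0,z])$ and $h([z,z+a_0])$. This proves the claim.

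\smallskip
{\sc Claim 2.} {\it Every compact set $Y\subset S_k\setminus(h(\Sp^2\setminus\D)\cup w(P_w))$ has $\HH^2(Y)=0$.}

For $\sigma<1/k$ and small $\delta$, put
\[
\psi_1=g_w^2\,1_{\{\dist(w,Y)<3\sigma\}},\qquad\psi_2=g_w^2\,1_{\{g_w>\sigma/(8\delta)\}}.
\]
Averaging over translations, we find a square grid of mesh $\delta$ such that $w$ is absolutely continuous on its lines, agrees with $h$ on them outside $\overline\D$, and $\delta\int_{\rm grid}\psi_i\,d\HH^1\le6\int\psi_i$ for $i=1,2$. For a grid square $Q$, let $l_Q$ be the length of $w|_{\partial Q}$. If $l_Q\ge\sigma$, then $\sigma^2/4\le4\delta\int_{\partial Q}\psi_2$. Since $\int\psi_2\to0$ as $\delta\to0$, we may assume that all $l_Q<\sigma$.

Take a grid rectangle in $\D_3$ containing $\overline\D$ in its interior. Since $h$ is a uniform limit of homeomorphisms, the image of the boundary of the rectangle winds once around each $y\in Y$. So some loop $w|_{\partial Q}$ passes through $y$ or winds around it. In both cases $\dist(y,w(\partial Q))\le2l_Q$, and then $\psi_1=g_w^2$ on $\partial Q$. Thus $Y$ is covered by sets of diameter at most $5l_Q$, where
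\[
\sum l_Q^2\le8\delta\int_{\rm grid}\psi_1\,d\HH^1\le48\int\psi_1 .
\]
The right side tends to $0$ with $\sigma$, because $w^{-1}(Y)$ is a null set. This proves the claim.

\smallskip
By \eqref{push}, $s^h=0$ a.e.~on the preimage of any $\HH^2$-null set. By Lemma~\ref{fibers} and the two claims, we can therefore discard a subset of $\D$ carrying no energy of $h$, so that on the remainder $h$ is injective and takes values in $w(P_w\cap\D)$. Discarding a further such set, we partition the remainder into Borel sets $A_j$ with $h(A_j)=w(A_j')$, where $A_j'\subset\D$ and both $h|_{A_j}$ and $w|_{A_j'}$ are bi-Lipschitz. The sets $A_j'$ are disjoint because their images are. A bi-Lipschitz change of variables gives $\Aa(h;A_j)=\Aa(w;A_j')$. Hence, on $\D$,
\[
E(h)=\Aa(h)\le\Aa(w)\le E(w).\qedhere
\]
\end{proof}

\subsection{Parametrizations that retain modulus}
The following compactness argument is standard (cf.~\cite{NR1}).

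\begin{lemma}\label{compact}
Let $h_n\in W^{1,2}(\Sp^2,X)$ be monotone maps such that $\limsup\int_{h_n^{-1}(A)}|\nabla h_n|^2\le\Lambda\HH^2(A)$ for all closed $A$. After composition with M\"obius transformations, a subsequence converges uniformly to a $\Lambda$-parametrization $h$. If $A,A'$ are disjoint compact sets, and compact sets $A_n$ eventually lie in each neighborhood of $A$, then along this subsequence
\[
\Mod(h^{-1}A,h^{-1}A')\ge\limsup\Mod(h_n^{-1}A_n,h_n^{-1}A').
\]
\end{lemma}

\begin{proof}
Normalize so that three fixed points of $\Sp^2$ have three fixed distinct images. Let $\epsilon>0$ be small. By the Courant--Lebesgue lemma there is a small $r$, independent of $n$ and $z$, such that $h_n$ maps some circle about $z$ of radius in $(r^2,r)$ into a closed Jordan domain $\Delta$ of diameter less than $\epsilon$. The connected set $h_n^{-1}(X\setminus\Delta)$ misses this circle and contains two of the three points. So it misses the small disk bounded by the circle. This proves equicontinuity, and a subsequence converges uniformly to a monotone map $h$.

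Lower semicontinuity, applied with closed neighborhoods of a closed set, gives \eqref{push} for closed sets and hence for Borel sets. The last assertion holds because the modulus of a condenser in $\Sp^2$ is continuous along decreasing sequences of compact sets.
\end{proof}

\begin{proposition}\label{flex}
Let $\Delta_0,\Delta_1\subset X$ be disjoint closed Jordan domains with rectifiable boundaries. There is a $6$-parametrization $h$ with
\[
\Mod(h^{-1}\Delta_0,h^{-1}\Delta_1)\ge\tfrac16\Mod(\Delta_0,\Delta_1).
\]
\end{proposition}

\begin{proof}
The number $M=\Mod(\Delta_0,\Delta_1)$ is finite, and we may assume it is positive. Fix $n$. Partition $X$ into finitely many Borel sets $A_j$ of diameter less than $1/n$. Choose $a_j>\HH^2(A_j)$ with $\sum a_j\le\HH^2(X)+1/n$.

\smallskip
{\sc Step 1.} {\it Replace the curve family by a weighted finite graph.}
To each rectifiable arc $\gamma$ from $\Delta_0$ to $\Delta_1$, assign the vector $(\HH^1(\gamma\cap A_j))_j$. Let $x$ be the point of least norm in the closed convex hull of these vectors, for the inner product $\langle x,y\rangle=\sum x_jy_j/a_j$. Then $x\neq0$, and $\langle x,y\rangle\ge\|x\|^2$ for all $y$ in the hull. So the function equal to $x_j/(a_j\|x\|^2)$ on $A_j$ is admissible, which gives $\|x\|^2\le1/M$. Hence there are finitely many arcs $\gamma_i$, positive weights $\theta_i$ with sum $1$, and numbers $y_j$, such that $\nu=\sum\theta_i\HH^1|_{\gamma_i}$ satisfies
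\begin{equation}\label{load}
\nu(A_j)<y_j,\qquad\sum y_j^2/a_j<2/M .
\end{equation}

We may assume that $\GG=\partial\Delta_0\cup\partial\Delta_1\cup\bigcup\gamma_i$ is a finite graph. To see this, take the arcs to end on the two boundaries, and add them one at a time. Suppose $\GG'$ is the graph built so far and $\gamma$ is the next arc. The components of $\gamma\setminus\GG'$ have diameters tending to zero. Keep a large finite number of them, replace the others by small arcs of $\GG'$, and extract an arc $\gamma'$ from the resulting path. Then $\GG'\cup\gamma'$ is a finite graph. The set $\gamma'\setminus\gamma$ lies in $\GG'\setminus\gamma$ and arbitrarily close to $\gamma$, so its length is arbitrarily small. Thus \eqref{load} is preserved.

Passing to subarcs, we may assume that each $\gamma_i$ meets $\Delta_0\cup\Delta_1$ only at its ends. Then $\GG$ is connected and has no free ends. We take its branch points as vertices. The function $\lambda$ equal to $a_j/y_j$ on $A_j$ satisfies
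\begin{equation}\label{width}
\int_{A_j}\lambda\,d\nu<a_j,\qquad\int\lambda^{-1}d\nu<2/M .
\end{equation}
By Lusin's theorem, we may replace it by a positive continuous function satisfying \eqref{width}.

\smallskip
{\sc Step 2.} {\it Thicken the graph to a ribbon.}
Cut $X$ along $\GG$ to obtain a compact surface $Z$ with boundary. Glue a rectangle $e\times[0,1]$ between the two banks of each edge $e$. Fill the resulting hole at each vertex with a polygon, whose sides are the ends of the rectangles. We obtain a sphere $X'=Z\cup P$, where $P$ is the union of the rectangles and polygons. Let $q:X'\to X$ be the monotone map collapsing $P$ to $\GG$. Since $\GG$ has no free ends, $q|_Z$ is locally injective. Use coordinates $(l,t)$ on the rectangles, where $l$ is arclength on $e$.

Each band $q^{-1}(\gamma_i)$ crosses the annulus $\Omega=X'\setminus q^{-1}(\Delta_0\cup\Delta_1)$. Choose a continuous map $f_i:\Omega\to\R/\Z$ that vanishes off this band and increases by $1$ from its right side to its left side. We take $f_i=\pm t$ on the rectangles of the band and piecewise linear on its polygons. The closed form $\vartheta=\sum\theta_i\,df_i$ has period $\pm1$ around $\Omega$, and its local primitives are locally constant on $Z$. Set $\vartheta=0$ on the cells outside $\Omega$. On the rectangle over $e$ we have $\vartheta=\theta_e\,dt$ for a constant $\theta_e$, and $|\theta_e|\,dl\le d\nu$ on $e$.

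Fix a piecewise flat metric $g_0$ on $P$, and define cell by cell
\[
g=dl^2+(\lambda\circ q)^2\vartheta^2+\epsilon g_0,
\]
where $dl=0$ on the polygons. Then $q$ is 1-Lipschitz on $P$ for the induced length metric $d_g$, and $|\vartheta|_g\le1/(\lambda\circ q)$. As $\epsilon\to0$, the area element of $g$ tends to $(\lambda\circ q)|\theta_e|\,dl\,dt$ on the rectangles and to $0$ on the polygons. By \eqref{width}, we can fix $\epsilon$ so that
\begin{equation}\label{ribbon}
\operatorname{Area}_g(P\cap q^{-1}A_j)<a_j,\qquad\int_P(\lambda\circ q)^{-2}\,d\!\operatorname{Area}_g<2/M .
\end{equation}

\smallskip
{\sc Step 3.} {\it Define a metric on $X'$.}
Let $d_P$ be the pseudometric on $X'$ obtained from $d_g$ by collapsing $Z$ to a point, and put
\[
D(x,x')=\max\{d(qx,qx'),d_P(x,x')\}.
\]
This continuous pseudometric vanishes at distinct points only if both lie in $Z$ and have the same image under $q$. Fix any metric $|x-x'|$ inducing the topology of $X'$. Since $q|_Z$ is locally injective, there is $\eta>0$ with $D(x,x')>0$ whenever $0<|x-x'|\le2\eta$.

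Let $d'(x,x')$ be the infimum of $\sum D(x_k,x_{k+1})$ over chains from $x$ to $x'$ with $|x_k-x_{k+1}|\le\eta$. Then $d'\ge D$, with equality when $|x-x'|\le\eta$. If $|x-x'|>\eta$, every chain contains a point with $\eta\le|x-x_k|\le2\eta$, so $d'(x,x')>0$. Thus $d'$ is a metric inducing the topology of $X'$.

For this metric, $q$ is 1-Lipschitz and $q|_Z$ is locally isometric. Also, $d'$ agrees locally with $d_g$ on $P\setminus Z$. Hence $\HH^2(P\cap Z)=0$, and $\HH^2(q^{-1}A_j)\le2a_j$ by \eqref{ribbon}. The local primitives of $\vartheta$ are locally Lipschitz for $d'$, with pointwise Lipschitz constant at most $\rho=1_P/(\lambda\circ q)$. So $\rho$ is admissible for the essential loops in $\Omega$. By \eqref{ribbon}, these loops have modulus at most $2/M$.

\smallskip
{\sc Step 4.} {\it Uniformize and pass to the limit.}
Let $h'$ be a $3$-parametrization of $(X',d')$, and put $h_n=q\circ h'$. This map is monotone, and $\int_{h_n^{-1}(A_j)}|\nabla h_n|^2\le6a_j$. Since $h'$ is a uniform limit of homeomorphisms, it sends the Jordan curves separating $h_n^{-1}\Delta_0$ from $h_n^{-1}\Delta_1$ to essential loops in $\Omega$. By \eqref{KO}, these Jordan curves have modulus at most $6/M$. In a ring domain of $\Sp^2$ the separating and connecting moduli are reciprocal, so
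\[
\Mod(h_n^{-1}\Delta_0,h_n^{-1}\Delta_1)\ge M/6 .
\]
For closed $A$, the sum of the $a_j$ with $A_j\cap A\ne\emptyset$ has upper limit at most $\HH^2(A)$ as $n\to\infty$. Lemma~\ref{compact} completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Harmonic spheres are almost conformal by Lemma~\ref{hopf}. A monotone one exists by \cite{NR2} and Proposition~\ref{harm}. If all points have zero capacity, Theorem~\ref{Main1}(c) applies.

Conversely, suppose that $x$ has positive capacity. Choose closed Jordan neighborhoods $\Delta_n$ of $x$ with rectifiable boundaries, shrinking to $x$. By subadditivity of modulus, there is $m$ such that $\Delta'=\overline{X\setminus\Delta_m}$ satisfies $M=\Mod(\{x\},\Delta')>0$. Apply Proposition~\ref{flex} to $\Delta_n$ and $\Delta'$ for large $n$, and then apply Lemma~\ref{compact}. We obtain a $6$-parametrization $h$ with $\Mod(h^{-1}(x),h^{-1}\Delta')\ge M/6$. So the continuum $h^{-1}(x)$ is not a point. Proposition~\ref{harm} now gives a non-constant harmonic map that is not a branched covering.
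\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
(i)$\Rightarrow$(ii). By Proposition~\ref{harm}, we may assume that the quasiconformal homeomorphism $h$ is almost conformal and harmonic. By \cite[Theorem 1.1]{Wi}, $h^{-1}$ is a Sobolev map, so it is absolutely continuous along almost every curve. By \eqref{KO}, this includes $h\circ\gamma$ for a.e.~horizontal segment $\gamma$. The part of $\gamma$ where $s^h=0$ contributes no length to $h\circ\gamma$, so it has measure zero. Thus $s^h$ is a norm a.e.

The points of $X$ have zero capacity, as those of $\Sp^2$ do. Let $u$ be a non-constant almost conformal harmonic map from a closed Riemann surface. By Theorem~\ref{Main1} and \eqref{KOu}, $\varphi=h^{-1}\circ u$ is a branched covering with $\Mod\Gamma\le C\Mod\varphi(\Gamma)$ for all $\Gamma$. Off its finite branch set it is therefore locally quasiconformal, possibly reversing orientation, and $s^u_z=s^h_{\varphi(z)}\circ D\varphi(z)$ a.e. Since $\phi(s^u)=\phi(s^h)=0$, the uniqueness in Lemma~\ref{linear}(d) shows that $D\varphi$ is a similarity a.e. Hence $\varphi$ is holomorphic or antiholomorphic.

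\smallskip
(ii)$\Rightarrow$(iii). If $h\circ\varphi$ is monotone, then $\varphi$ has one sheet.

\smallskip
(iii)$\Rightarrow$(i). Let $h$ be an almost conformal $3$-parametrization. Suppose that some fiber $h^{-1}(x)$ is not a point. Its complement is then the conformal image of a round disk, and also of a square. Compose $h$ with either conformal map, and extend by the constant $x$. The resulting maps are continuous. They are Sobolev, because a continuous function with finite Dirichlet integral that vanishes on the boundary of a domain extends by zero to a Sobolev function. So both are almost conformal $3$-parametrizations, and they are harmonic by Proposition~\ref{harm}. Their fibers over $x$ are not M\"obius equivalent, contrary to (iii). Hence $h$ is a homeomorphism.

By Propositions~\ref{harm} and \ref{flex} and by (iii), there is an absolute constant $C$ such that
\[
\Mod(\Delta_0,\Delta_1)\le C\Mod(h^{-1}\Delta_0,h^{-1}\Delta_1)
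\]
for \emph{every} pair $\Delta_0,\Delta_1$ as in Proposition~\ref{flex}. Let $B_r$ be the spherical disk of small radius $r$ about any point. Choose the pair so that
\[
\overline{B_r}\subset h^{-1}\Delta_0\subset B_{2r},\qquad\Sp^2\setminus B_{4r}\subset h^{-1}\Delta_1\subset\Sp^2\setminus B_{3r}.
\]
Then $\Mod(h(\overline{B_r}),X\setminus h(B_{4r}))$ is bounded by an absolute constant. By Williams's annular criterion \cite[Theorem 1.2]{Wi}, applied to $h^{-1}$, such a bound for all small disks implies $\Mod h(\Gamma)\le C'\Mod\Gamma$ for all $\Gamma$. Together with \eqref{KO}, this shows that $h$ is quasiconformal.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{linear}}\label{app}

(a) We have $s\le a|\cdot|$, and $s$ dominates a linear functional of norm $a$. This gives the bounds for $I$. In a suitable orthonormal basis, $s(x,y)\le b|x|+a|y|$. Composing with a diagonal matrix of determinant $1$ gives $J(s)\le4ab$. For inner product norms $J=2\Jac$, and for degenerate seminorms both vanish. The last inequalities now follow from monotonicity and John's theorem, which provides an inner product norm $s_0$ with $s_0\le s\le\sqrt2s_0$.

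(b) Since $I(s)=\frac4\pi\int_\D s^2$, a change of variables gives
\[
I(s\circ L_\mu)=\frac1\pi\int_0^{2\pi}s(e^{i\theta})^2\,\frac{(1-|\mu|^2)^2}{|1+\mu e^{-2i\theta}|^4}\,d\theta .
\]
Expanding the kernel at $\mu=0$ proves (b). The formula also shows that $I(s\circ L_\mu)$ is real analytic in $\mu$.

(c) In any orthonormal basis, the function $t\mapsto I(s\circ\operatorname{diag}(e^t,e^{-t}))$ is convex. Indeed, in its defining integral we may replace $s^2$ by the average of $s(\pm x,\pm y)^2$, which is convex and non-decreasing in $|x|$ and $|y|$. Every element of $SL_2(\R)$ is such a diagonal map precomposed with a rotation. By (b), $\phi(s)=0$ says that all these convex functions are critical at $t=0$. This is equivalent to $I(s)=J(s)$. In that case $a^2\le4ab$ by (a).

(d) Since $I(s\circ L)\ge b^2\|L\|^2$, a minimizing $\mu$ exists, and it satisfies $b^2\|L_\mu\|^2\le I(s)\le2a^2$. Suppose there were two. After a linear change of variables, one of the convex functions in (c) would be constant on an interval. By analyticity it would be constant, although it tends to infinity. So $\mu$ is unique. Continuity follows from uniqueness and the bound on $\|L_\mu\|$. \qed

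\end{document}
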